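\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}

\title{Rank-Dependent Priorities in Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{eguchi2026} shows that a strategy-proof school choice mechanism cannot reward students for ranking a school highly, and asks what weaker incentive requirements allow. I drop truthful reporting altogether. When schools are large and students know their priorities, under full-support conditions, every approximate equilibrium of every rank monotone and RD stable mechanism gives almost all students their Deferred Acceptance assignment. The mechanism may be random, discontinuous and non-anonymous, and the number of schools may grow. In any finite market, the share of students affected is bounded by a linear term in the share of non-optimizing students, a linear term in aggregate uncertainty, and a power of the optimization and finite-size errors. I determine the best exponent up to a universal factor and show that both linear terms are necessary. The exponent is small when few students regard only one school as acceptable. In some such markets, a simple randomized mechanism moves most students to their first choices with a negligible incentive to misreport.
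\end{abstract}

\section{Introduction}\label{sec:introduction}
The Boston mechanism, the Taiwan assignment mechanism and the Chinese Parallel mechanism all favor an applicant who puts a school near the top of her list. \citet{eguchi2026} describes their common goal with two axioms. Rank monotonicity allows a student to be overtaken at a school only by someone who ranks that school higher. RD stability requires the matching to respect the priorities so modified. He proves that the only strategy-proof mechanism satisfying both is the student-proposing Deferred Acceptance mechanism (DA) under the original priorities.

A policymaker could accept this theorem and keep her mechanism. She already knows that it is manipulable, and she may regard manipulation as the way in which students express eagerness. What she needs to know is whether rank-dependent priorities change who goes where once students respond to them. Eguchi closes his paper with a version of this question: what becomes possible if incentive compatibility is relaxed, under plausible assumptions about what students know and how they behave?

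This paper answers the question for markets in which students know their strict priorities, are uncertain about the preferences of others, and apply to schools that are large on average. I keep the two axioms and do not ask students to be truthful. Theorem~\ref{thm:main} bounds the expected share $\Delta$ of students whose assignment differs from the one DA gives at the true preferences:
\[
\Delta\;\le\;\text{constant}\times\bigl(\beta+\sigma+\xi^{\gamma}\bigr).
\]
Here $\beta$ is the share of students who need not optimize, $\sigma$ measures aggregate uncertainty about demand, and $\xi$ is the average gain from deviating plus a term that vanishes as schools become large. Neither the constant nor the exponent depends on the mechanism, the priorities, the capacities or the size of the market. Thus, in a large and predictable market with optimizing students, giving up strategy-proofness buys nothing.

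If admission cutoffs were known in advance, the conclusion would be immediate, since each student would put her favorite attainable school first. The difficulty is that the designer can make cutoffs uncertain however large the market is. She can draw the priority modification by lottery, so that students risk a safe school for a chance at a better one, and the seats they lose supply the chances that attract others. The central step of the proof shows that such gambling cannot sustain itself.

It can, however, come close. Theorem~\ref{thm:tight} gives a mechanism that turns an incentive to misreport of size $\varepsilon$ into an effect of size $\varepsilon^{100\gamma}$. The best exponent is therefore of order
\[
\frac{\kappa}{\log(1/g)},
\]
where $\kappa$ is the probability that a student finds a given school, and no other, acceptable, and $g$ is the smallest utility difference between her options. The same construction shows that the terms $\beta$ and $\sigma$ are needed.

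\paragraph{Related Literature.}
\citet{ayoade2023}, \citet{sasaki2025} and \citet{eguchi2026} establish conflicts between rank-dependent priorities and exact strategy-proofness. The axioms used here are Eguchi's. His theorem is exact in every finite market and is not implied by mine, but it says nothing about manipulable mechanisms. Equilibria of particular manipulable mechanisms are studied, mainly under complete information, by \citet{ergin2006}, \citet{haeringer2009}, \citet{chen2017} and \citet{dur2022}. The insight that strategic behavior can undo rank-dependent priorities and restore stability is due to Ergin and S\"onmez. \citet{pathak2008} show how sincere students change that conclusion.

The closest large-market result is that of \citet{artemov2023}, which builds on \citet{azevedo2016} and \citet{fack2019}. They show that all regular approximate equilibria of DA itself are asymptotically stable, with identically distributed students and a fixed number of schools. They note that their results do not apply to the Boston mechanism. My assumption that every report has positive probability is modeled on their regularity condition. \citet{agarwal2018} represent a class of mechanisms by report-specific priorities and cutoffs, and work with cutoffs that converge to a deterministic limit. I use a similar representation. Here the mechanism is arbitrary within Eguchi's class, so the predictability of cutoffs has to be derived from students' incentives. The idea that few of many independent agents can influence a coarse outcome is due to \citet{fudenberg1998} and \citet{alnajjar2000}, and I use its standard information-theoretic form. It takes the place of the continuity assumption in \citet{kalai2004}.

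Positive results are known when ties are broken by lottery, so that students do not know their final priorities. See \citet{acy2011,acy2015} and \citet{featherstone2016}. \citet{echenique2026} design optimal report-dependent priorities without imposing rank monotonicity or stability. These settings lie outside Theorem~\ref{thm:main}.

\paragraph{} Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the upper bound and its consequences, and Section~\ref{sec:tight} gives the lower bounds. Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{app:proofs}.

\section{Model}\label{sec:model}
\subsection{Primitives}
There is a set $I$ of $n$ students and a set $C$ of $m$ schools. School $c$ has $q_c\ge1$ seats. Student $i$ is eligible for a nonempty set $C_i\subseteq C$ of at most $d$ schools, and $\emptyset$ denotes being unassigned. The standard model has $C_i=C$ and $d=m$. School $c$ has a strict original priority $\succ_c$ over its $n_c$ eligible students. The \emph{score} $s_{ic}\in\{1,\dots,n_c\}$ is the position of $i$ in $\succ_c$, counted from the bottom.

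A \emph{list} for $i$ is a possibly empty sequence of at most $L$ distinct schools in $C_i$, where $L\ge1$. Taking $L=d$ removes the cap. Student $i$ chooses a report from a finite set. Every report contains a list, and every list is contained in some report. A report may carry other information, such as a ranking of the unlisted schools. If $i$ lists $c$, then $r_{ic}$ is its position on her list.

A \emph{mechanism} assigns to each profile of reports a lottery over pairs $(\succ^*,\mu)$, where $\succ^*$ is a profile of strict modified priorities and $\mu$ is a matching that respects capacities. The mechanism may depend in any way on students' names and on the primitives, including the prior introduced below.

\subsection{Objectives}
The following axioms are imposed at every profile of reports and every realization of the lottery.

\begin{definition}[Rank monotonicity]
If $i$ and $j$ both list $c$, $i\succ_c j$ and $r_{ic}\le r_{jc}$, then $i\succ_c^* j$.
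\end{definition}

\begin{definition}[RD stability]
Every assigned student has listed her school. If $i$ lists $c$ and is either unassigned or assigned to a school later on her list, then $c$ is full and $j\succ_c^* i$ for all $j\in\mu(c)$.
\end{definition}

The Boston, Taiwan and Chinese Parallel mechanisms satisfy both axioms \citep[Section 4]{eguchi2026}. So does every mechanism that is stable under the original priorities.

\subsection{Information and Behavior}
The primitives are common knowledge. Nature draws an unobserved state $\omega$ from a finite set. Conditional on $\omega$, students draw private types $\theta_i$ independently, from distributions that may differ across students. A type determines a one-to-one utility function $u_i:C_i\cup\{\emptyset\}\to[0,1]$. A school is \emph{acceptable} if it is better than $\emptyset$. A strategy maps a student's type to a lottery over reports.

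Each type is designated either \emph{regular} or \emph{exceptional}. Exceptional types need not optimize. They may, for instance, report sincerely.

\begin{definition}[Approximate equilibrium]
Given a strategy profile, let $\varepsilon_i$ be the supremum of the gains in ex ante expected utility that $i$ can obtain by changing the reports of her regular types. The profile is an \emph{$(\varepsilon,\beta)$-equilibrium} if
\[
\frac1n\sum_i\varepsilon_i\le\varepsilon
\qquad\text{and}\qquad
\frac1n\sum_i\Prob(\theta_i\text{ is exceptional})\le\beta .
\]
\end{definition}

The environment and the strategies are described by parameters $\sigma\in[0,\frac12]$, $\kappa,\eta\in(0,1]$ and $g\in(0,\frac12]$.
\begin{itemize}
\item[(A1)] \emph{Aggregate uncertainty.} For every $i$, $\omega$ and set of types $T$,
\[
(1-\sigma)\Prob(\theta_i\in T)\le\Prob(\theta_i\in T\mid\omega)\le(1+\sigma)\Prob(\theta_i\in T).
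\]
\item[(A2)] \emph{Outside options.} For every $i$, $c\in C_i$ and $\omega$, the conditional probability that $c$ is the only acceptable school of $i$ is at least $\kappa$.
\item[(A3)] \emph{No report is a surprise.} Every student submits each of her reports with probability at least $\eta$.
\item[(A4)] \emph{Stakes.} For a regular type, the utilities of any two options differ by at least $g$.
\end{itemize}
Independent types give $\sigma=0$. Assumption (A2) holds whenever preferences have full support in every state. Assumption (A3) holds if students tremble, or if reports are preference rankings and sincere types have full support. Assumption (A4) is relaxed in Corollary~\ref{cor:limit}.

Let $DA(u)$ be the student-optimal stable matching \citep{gale1962} for the true preferences and the original priorities, with no cap on lists. The effect of the mechanism under the given strategies is
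\[
\Delta=\frac1n\sum_i\Prob\bigl(\mu(i)\ne DA_i(u)\bigr).
\]

\section{Equilibrium Equivalence to the Student-Proposing DA}\label{sec:main}
Logarithms are natural. Define
\[
\tau=\sqrt{\frac{dm}{n}\log\Bigl(2+\frac{dn}{m}\Bigr)},\qquad
\xi=\varepsilon+\frac{3\tau}{\eta},\qquad
\gamma=\frac{\kappa}{50\log(1/g)}.
\]
For fixed $d$, the term $\tau$ depends only on the number of students per school, and it vanishes as that number grows.

\begin{theorem}\label{thm:main}
Take any market, any rank monotone and RD stable mechanism, and any $(\varepsilon,\beta)$-equilibrium. If (A1)--(A4) hold, then
\[
\Delta\le\frac{27}{\kappa^2g}\bigl(\beta+\sigma+d\,\xi^{\gamma}\bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{proof:main}. To see the idea, ignore the error terms. The two axioms imply that every outcome is described by one cutoff for each school and each position on a list, with weakly higher cutoffs at later positions. These cutoffs carry little information compared with the reports of all students. Most students therefore have little influence on their distribution, however discontinuous the mechanism is.

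That distribution might still be dispersed. Consider a student whose first listed school never admits her. She can exchange it with the best school that sometimes would, leaving the other schools in their positions. This never hurts her. Hence an optimizing student who is ever assigned has an \emph{anchor}: a school that she attends whenever she meets its first-choice cutoff. When that cutoff is at its lowest, all students anchored at the school attend it together. No school can thus anchor more students than it has seats.

On the other hand, in every realization, the full schools are filled by students anchored at full schools. There are just enough such students to fill them, so none can be left unassigned. A student who accepts only one school, and meets its cutoff only some of the time, would contradict this. First-choice cutoffs are therefore deterministic, and the matching is stable. With error terms, very small admission chances must be treated separately. The count then becomes an inequality between the numbers of students with chances of different orders of magnitude, and solving it gives the exponent $\gamma$.

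The limit result does not need a uniform lower bound on stakes.

\begin{corollary}\label{cor:limit}
Take a sequence of markets, rank monotone and RD stable mechanisms, and $(\varepsilon,\beta)$-equilibria satisfying (A1)--(A3), with $d$ and $\kappa$ fixed and $\varepsilon,\beta,\sigma,\tau/\eta\to0$. Let $\Gamma(g)$ be the supremum, along the sequence, of the expected share of students who have two options with utilities less than $g$ apart. If $\Gamma(g)\to0$ as $g\to0$, then $\Delta\to0$.
\end{corollary}

Under these conditions, all deduction schedules, all band structures and all caps on lists produce asymptotically the same assignment. The corollary also bears on empirical work. Estimating preferences from the stability of the observed matching, as in \citet{fack2019}, does not require the researcher to know which mechanism in the class was used.

\citet{eguchi2026} asks specifically for an ordinal relaxation of strategy-proofness. A natural one, in the spirit of strategy-proofness in the large \citep{azevedo2019}, is the following. Suppose that reports are rankings of $C_i\cup\{\emptyset\}$. Call a mechanism \emph{ordinally $\varepsilon$-truthful} if, when the others are truthful, no student of any preference can raise the probability of obtaining one of her $k$ best options by more than $\varepsilon$, for any $k$.

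\begin{corollary}\label{cor:ordinal}
Suppose that preferences are independent and each student has each ranking with probability at least $\kappa$. If a rank monotone and RD stable mechanism is ordinally $\varepsilon$-truthful, then under truthful reporting
\[
\Delta\le\frac{27d(d+1)}{\kappa^2}\Bigl(\varepsilon+\frac{3\tau}{\kappa}\Bigr)^{\kappa/(50\log(d+1))}.
\]
\end{corollary}

Both corollaries are proved in Appendix~\ref{proof:corollaries}. The second requires approximate truthfulness at only one prior, which the designer may know.

\section{When Eagerness Can Be Rewarded}\label{sec:tight}
Theorem~\ref{thm:main} leaves three ways for rank-dependent priorities to matter in a large market: small optimization errors, students who do not optimize, and aggregate uncertainty. This section shows that a designer can use each of them. One family of markets suffices.

\begin{example}\label{ex:two}
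Fix $\kappa\in(0,\frac18]$, $g\in(0,\frac12]$ and $\sigma\in[0,\frac14]$, and let $G=1-4\kappa$. There are two schools, each with $\lceil(G+2\kappa+\kappa\sigma)N\rceil$ seats. Each school is the \emph{home} school of $N$ students and the \emph{away} school of the other $N$. Within each group, students have positions $t\in\{1/N,2/N,\dots,1\}$. A school gives priority first to its home students, in decreasing order of $t$, and then to the others, in increasing order of $t$.

The states $\omega=1$ and $\omega=-1$ are equally likely. A student's acceptable schools, in order of preference, are distributed as follows.
\[
\begin{array}{c|ccccc}
\text{list}&(\text{away},\text{home})&(\text{away})&(\text{home})&(\text{home},\text{away})&\text{empty}\\\hline
\text{probability}&G&\kappa&\kappa&\kappa(1+\sigma\omega)&\kappa(1-\sigma\omega)
\end{array}
\]
The best, middle and worst of her three options give utilities $1$, $g$ and $0$. Reports are lists. Under truthful reporting, (A1)--(A4) hold with $\eta=\kappa$.

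A \emph{threshold mechanism} draws a number $z\in(0,1]$ independently of the reports. At each school, an applicant who lists it second is \emph{demoted} unless she is a home student with $t>z$. Demoted applicants are moved below all others, the order is otherwise unchanged, and DA is run on the modified priorities.
\end{example}

A threshold mechanism treats high-priority applicants as DA does and the rest as the Boston mechanism does. It is RD stable by construction. It is rank monotone because, if $i$ is demoted, so is every applicant who has lower priority and lists the school no earlier.

\begin{theorem}\label{thm:tight}
In Example~\ref{ex:two}, each of the following is achieved by a threshold mechanism under truthful reporting, as $N\to\infty$.
\begin{itemize}
\item[(i)] If $\sigma=0$ and $\varepsilon\in(0,1)$, truthful reporting is an $(\varepsilon,0)$-equilibrium for large $N$, and $\liminf\Delta\ge\frac12\varepsilon^{100\gamma}$.
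\item[(ii)] If $\sigma=0$ and $\beta\in(0,\kappa]$, truthful reporting is an $(o(1),\beta)$-equilibrium for a suitable set of exceptional types, and $\liminf\Delta\ge\beta/(2\kappa)$.
\item[(iii)] If $\sigma\in(0,\frac14]$, truthful reporting is an $(o(1),0)$-equilibrium, and $\liminf\Delta\ge\sigma/2$.
\end{itemize}
The bounds continue to hold if $\Delta$ counts only students who obtain their first choice under the mechanism and do not obtain it under DA.
\end{theorem}

The proof is in Appendix~\ref{proof:tight}. By part (i), Theorem~\ref{thm:main} fails for every exponent above $100\gamma$ when $\kappa\le\frac18$, whatever constant depending on $(d,\kappa,g)$ is placed in front. By parts (ii) and (iii), the terms $\beta$ and $\sigma$ cannot be replaced by terms of smaller order.

In part (i), students with $t\le z$ who apply away first give up their home seats. Almost all of them obtain the seats vacated by the other group. Only those with $t$ just below $z$ lose, because some of the vacated seats go to applicants who had no seat to give up. The designer hides the identity of the losers by drawing $z$ from a Pareto distribution. When $\kappa$ is small, the tail can be very thin and still compensate each student for her risk, except at the far end of the priority order, where the risk is tiny.

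The effect can be large. With $\kappa=0.02$ and $g=\frac12$, the construction moves more than half of all students to their first choices, while the average gain from misreporting is below $10^{-6}$. The practical force of the impossibility thus depends on how many students would leave the system rather than take a second choice.

\section{Conclusion}\label{sec:conclusion}
When students know their priorities and schools are large, the obstacle to rewarding eagerness survives the removal of strategy-proofness. Students' responses return the assignment to that of DA, up to terms reflecting aggregate uncertainty and failures to optimize. Theorems~\ref{thm:main} and~\ref{thm:tight} determine the order of the first two terms in the bound and, up to a factor of $100$, the exponent of the third.

The results have limits. They do not cover equilibria in which some reports are never sent, markets of small schools, or students who are uncertain about their own priorities. The constant in Theorem~\ref{thm:main} is not optimized, and the lower bound on the exponent concerns optimization errors. I do not know the best rate in school size for exact equilibria.

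\appendix
\section{Proofs}\label{app:proofs}
\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}
Fix the market, the mechanism and the strategies. Let $X_i$ consist of the type and the report of student $i$, and let $\ell_i$ be her list. The $X_i$ are independent given $\omega$. Since strategies do not depend on $\omega$, the inequalities in (A1) also hold for events defined by $X_i$.

\subsubsection*{Cutoffs}
Given reports and a realized matching $\mu$, define $p_{cr}$ for $c\in C$ and $r\in\{1,\dots,d\}$ as follows. If $c$ has a vacant seat, let $p_{cr}=0$. Otherwise let
\[
p_{cr}=\min\{s_{jc}: j\in\mu(c),\ r_{jc}\ge r\},
\]
with $p_{cr}=n_c+1$ if this set is empty. Then $p_{c1}\le\dots\le p_{cd}$, and $p_{c1}>0$ if and only if $c$ is full. For a list $\ell=(c_1,c_2,\dots)$, let $A_i(\ell,p)$ be the first $c_r$ with $s_{ic_r}\ge p_{c_rr}$, or $\emptyset$ if there is none.

\begin{lemma}\label{lem:cutoff}
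At every profile of reports and every realization, $\mu(i)=A_i(\ell_i,p)$ for all $i$.
\end{lemma}
\begin{proof}
If $\mu(i)=c$, then $s_{ic}\ge p_{cr_{ic}}$ by definition. Suppose that $i$ lists $c$ and is unassigned or assigned to a later school. By RD stability, $c$ is full. If $s_{ic}\ge p_{cr_{ic}}$, some $j\in\mu(c)$ has $r_{jc}\ge r_{ic}$ and $i\succ_c j$. Rank monotonicity gives $i\succ_c^*j$, contrary to RD stability.
\end{proof}

Say that $c\in C_i$ is \emph{open} to $i$ if $s_{ic}\ge p_{c1}$, and \emph{closed} otherwise. The option $\emptyset$ is always open. No list obtains a closed school, and a list that begins with an open school obtains it.

\subsubsection*{Individual influence}
Write $\|\cdot\|$ for total variation distance, the largest difference between the probabilities of an event.

\begin{lemma}\label{lem:information}
Let $Y$ be a random variable with at most $\prod_c(n_c+2)^d$ values. Let $\tau_i(Y)$ be the distance between the law of $(\omega,Y,X_i)$ and the law obtained by redrawing $X_i$ from its distribution given $\omega$, independently of $Y$. Then $\frac1n\sum_i\tau_i(Y)\le\tau$.
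\end{lemma}
\begin{proof}
Let $\mathcal I$ denote mutual information. The chain rule and conditional independence give
\[
\sum_i\mathcal I(X_i;Y\mid\omega)\le\mathcal I(X_1,\dots,X_n;Y\mid\omega)\le d\sum_c\log(n_c+2)\le n\tau^2.
\]
The last step uses concavity and $\sum_cn_c\le dn$. Pinsker's inequality gives $\tau_i(Y)^2\le\frac12\mathcal I(X_i;Y\mid\omega)$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Let $Z=(\omega,p)$ and $\tau_i=\tau_i(p)$. For events concerning student $i$, write $\tP$ and $\tE$ for the law in which $Z$ has its true distribution and $X_i$ is redrawn as in Lemma~\ref{lem:information}. Put $a_i=A_i(\ell_i,p)$ and $\xi_i=\varepsilon_i+3\tau_i/\eta$. The average of the $\xi_i$ is at most $\xi$, and $3\tau\le\xi$.

The next lemma says that, under $\tP$, students nearly optimize and markets nearly clear. Define
\[
D_c(Z)=\sum_i\tP(a_i=c\mid Z),\qquad
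e_c(Z)=(D_c(Z)-q_c)_++(q_c-D_c(Z))_+\one\{p_{c1}>0\}.
\]

\begin{lemma}\label{lem:taking}
(a) Let $\ell_i'$ be a list that is a function of $X_i$ and equals $\ell_i$ for exceptional types. Then $\tE\bigl[u_i(A_i(\ell_i',p))-u_i(a_i)\bigr]\le\xi_i$.

(b) $\E\sum_ce_c(Z)\le2n\tau$.
\end{lemma}
\begin{proof}
(a) Let $Q_{\omega,R}$ be the law of $p$ in state $\omega$ when $i$ submits report $R$ and the others follow their strategies. Let $Q_\omega$ be the law of $p$ given $\omega$. The conditional law of $p$ given $(\omega,X_i)$ depends on $X_i$ only through the report. By (A1) and (A3), each report has probability at least $\eta/2$ in each state. Hence
\[
\tau_i=\E\sum_R\Prob(R\mid\omega)\,\|Q_{\omega,R}-Q_\omega\|\ge\frac\eta2\,\E\max_R\|Q_{\omega,R}-Q_\omega\|.
\]
Consider the deviation in which a regular type draws her report as before and then submits a report containing $\ell_i'$. By Lemma~\ref{lem:cutoff}, its payoff is at least $\tE u_i(A_i(\ell_i',p))-2\tau_i/\eta$. The original payoff is at most $\tE u_i(a_i)+\tau_i$. The deviation gains at most $\varepsilon_i$, which proves (a).

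(b) Let $\zeta_c(Z)=1$ if $D_c>q_c$, let $\zeta_c(Z)=-1$ if $D_c<q_c$ and $p_{c1}>0$, and let $\zeta_c(Z)=0$ otherwise. Put $\zeta_\emptyset=0$. Then
\[
\E\sum_ce_c=\sum_i\tE\zeta_{a_i}-\E\sum_c\zeta_cq_c\le\E\sum_c\zeta_c\bigl(|\mu(c)|-q_c\bigr)+2\sum_i\tau_i.
\]
Each term $\zeta_c(|\mu(c)|-q_c)$ is nonpositive, because $\mu$ is feasible and $c$ is full whenever $\zeta_c=-1$.
\end{proof}

\subsubsection*{First-choice cutoffs are nearly deterministic}
For $c\in C_i$, let $\pi_{ic}$ be the probability that $c$ is open to $i$. For $\delta\in(0,\frac12]$ define
\begin{align*}
V(\delta)&=\frac1n\sum_i\sum_{c\in C_i}(1-\pi_{ic})\one\{\pi_{ic}\ge\delta\},\\
W(\delta)&=\frac1\delta\int_0^\delta V(x)\,dx=\frac1n\sum_i\sum_{c\in C_i}(1-\pi_{ic})\min\Bigl\{1,\frac{\pi_{ic}}\delta\Bigr\}.
\end{align*}
Both lie in $[0,d]$. The following inequality is the main step.

\begin{lemma}\label{lem:count}
For every $\delta\in(0,\frac12]$,
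\[
\kappa V(\delta)\le8\bigl(W(g\delta)-V(\delta)\bigr)+\frac{4\xi}{g\delta}+2(\beta+\sigma).
\]
\end{lemma}
\begin{proof}
Call $c\in C_i$ \emph{within reach} of $i$ if $\pi_{ic}\ge\delta$, and a \emph{long shot} otherwise. Let $\rho_i$ be the sum of $\pi_{ic}$ over the long shots of $i$.

Define the \emph{anchor} $b_i$, a function of $X_i$, as follows. If $\ell_i$ begins with a school within reach, $b_i$ is that school. Otherwise, $b_i$ is the student's favorite among $\emptyset$ and the schools within reach. Say that $i$ \emph{misses} if she is regular, $b_i$ is open, and $a_i\ne b_i$.

\medskip\noindent\emph{Step 1: misses are rare.}
A student whose list begins with a school within reach never misses. For any other regular student, define $\ell_i'$ as follows. If $b_i=\emptyset$, it is the empty list. If $b_i$ is a school that appears in $\ell_i$, exchange it with the first school. If $b_i$ is a school that does not appear, let it replace the first school, or be the only entry if $\ell_i$ is empty. The new list respects the cap. In all remaining cases let $\ell_i'=\ell_i$.

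Suppose that the list is modified in this way and that no long shot is open to $i$. Then $a_i$ is within reach or is $\emptyset$, so $u_i(a_i)\le u_i(b_i)$. If $b_i$ is open, the new list obtains $b_i$. If $b_i$ is closed, the new list obtains $a_i$, because only closed schools have been moved, added or removed. By (A4), the gain is at least $g\one\{i\text{ misses}\}$. Some long shot is open with probability at most $\rho_i$, and then the gain is at least $-1\ge g\one\{i\text{ misses}\}-2$. Lemma~\ref{lem:taking}(a) gives
\[
\tP(i\text{ misses})\le\frac{\xi_i+2\rho_i}{g}.
\]
Put $h_i=\min\{2,\tP(i\text{ misses})/\delta\}$ and $h=\frac1n\sum_ih_i$. Then $\tP(i\text{ misses})\le h_i$ and
\[
h_i\le\frac{\xi_i}{g\delta}+2\sum_{c:\,\pi_{ic}<\delta}\min\Bigl\{1,\frac{\pi_{ic}}{g\delta}\Bigr\}.
\]
A long shot has $1-\pi_{ic}\ge\frac12$, and the schools within reach contribute exactly $V(\delta)$ to $W(g\delta)$. Therefore
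\begin{equation}\label{eq:h}
h\le\frac{\xi}{g\delta}+4\bigl(W(g\delta)-V(\delta)\bigr).
\end{equation}

\noindent\emph{Step 2: anchors nearly respect capacities.}
Let $M_c(\omega)=\sum_i\Prob(i\text{ regular},\,b_i=c\mid\omega)$ and $M_c=\E M_c(\omega)$. We have $\sum_cM_c\le n$ and $|M_c(\omega)-M_c|\le\sigma M_c$.

Suppose $M_c>0$. Among the students who have $c$ within reach, take the one with the lowest score, and let $O_c$ be the event that $c$ is open to her. Then $\Prob(O_c)\ge\delta$. On $O_c$, the school is open to everyone who can be anchored there, so
\[
(1-\sigma)M_c\le M_c(\omega)\le q_c+e_c(Z)+\sum_i\tP(b_i=c,\ i\text{ misses}\mid Z).
\]
Take the expectation conditional on $O_c$. For each $i$, the sum over these schools of $\tP(b_i=c,\ i\text{ misses}\mid O_c)$ is at most $\tP(i\text{ misses})/\delta$. By (A1), it is also at most $(1+\sigma)\sum_c\Prob(b_i=c)\le2$. It is thus at most $h_i$. With Lemma~\ref{lem:taking}(b), we obtain
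\begin{equation}\label{eq:capacity}
\frac1n\sum_c\bigl((1-\sigma)M_c-q_c\bigr)_+\le\frac{2\tau}\delta+h.
\end{equation}

\noindent\emph{Step 3: few anchored students are unassigned.}
Let $C^+=\{c:p_{c1}>0\}$. Let $U_i$ be the event that $i$ is regular, $b_i\in C^+$ and $a_i=\emptyset$. We claim that
\[
\one\{a_i\in C^+\}+\one\{U_i\}\le\one\{i\text{ regular},\,b_i\in C^+\}+\one\{i\text{ misses}\}+\one\{i\text{ exceptional}\}.
\]
The left side is at most one, so we need only consider a regular student with $b_i\notin C^+$. Her anchor is open, so if $a_i\in C^+$ she misses. This proves the claim.

Take expectations given $Z$ and sum over $i$. For $c\in C^+$, use $D_c(Z)\ge q_c-e_c(Z)$ and $M_c(\omega)\le(1-\sigma)M_c+2\sigma M_c$. Averaging over $Z$ and applying \eqref{eq:capacity} and Lemma~\ref{lem:taking}(b) gives
\begin{equation}\label{eq:upper}
\frac1n\sum_i\tP(U_i)\le\Bigl(\frac{2\tau}\delta+h\Bigr)+2\sigma+2\tau+h+\beta\le\frac{3\tau}\delta+2h+2\sigma+\beta.
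\end{equation}

\noindent\emph{Step 4: uncertain cutoffs leave anchored students unassigned.}
Let $T_i$ be the event that $i$ has exactly one acceptable school and that this school is within reach and closed. By (A2), $\frac1n\sum_i\tP(T_i)\ge\kappa V(\delta)$.

Suppose that $T_i$ occurs, $i$ is regular and $a_i=\emptyset$. Her anchor is either her first listed school or her only acceptable school. In both cases it is closed, and so belongs to $C^+$. Thus $U_i$ occurs.

If instead $T_i$ occurs and $a_i\ne\emptyset$, she is assigned an unacceptable school. For a student with one acceptable school, listing just that school is optimal at every $p$, and for a regular type it gains at least $g$ on this event. Lemma~\ref{lem:taking}(a) gives $\tP(T_i,\ i\text{ regular},\ a_i\ne\emptyset)\le\xi_i/g$. Hence
\begin{equation}\label{eq:lower}
\frac1n\sum_i\tP(U_i)\ge\kappa V(\delta)-\beta-\frac\xi g.
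\end{equation}
The lemma follows from \eqref{eq:h}, \eqref{eq:upper} and \eqref{eq:lower}, since $3\tau/\delta$ and $\xi/g$ are each at most $\xi/(g\delta)$.
\end{proof}

Let $w_i=\sum_{c\in C_i}\min\{\pi_{ic},1-\pi_{ic}\}$ and $w=\frac1n\sum_iw_i$.

\begin{lemma}\label{lem:w}
$w\le2(\beta+\sigma)/\kappa+2d\,\xi^\gamma$.
\end{lemma}
\begin{proof}
Since $g\le\frac12$, we have $\gamma\le\kappa/34$, and therefore
\begin{equation}\label{eq:gamma}
\frac{g^{-\gamma}}{1-\gamma}\le\exp\Bigl(\frac\kappa{50}+\frac\kappa{33}\Bigr)\le1+\frac\kappa{16}.
\end{equation}
Put $V_0=2(\beta+\sigma)/\kappa$, $\delta_0=8\xi/(\kappa g)$ and
\[
K=\sup_{0<\delta\le1/2}\delta^\gamma\bigl(V(\delta)-V_0\bigr)_+<\infty.
\]
Integration gives $W(x)-V_0\le Kx^{-\gamma}/(1-\gamma)$ for $x\le\frac12$. Lemma~\ref{lem:count} can be written as
\[
(8+\kappa)\bigl(V(\delta)-V_0\bigr)\le8\bigl(W(g\delta)-V_0\bigr)+\frac\kappa2\cdot\frac{\delta_0}\delta.
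\]
For $\delta_0<\delta\le\frac12$, multiply by $\delta^\gamma$ and use \eqref{eq:gamma} to get
\[
(8+\kappa)\,\delta^\gamma\bigl(V(\delta)-V_0\bigr)\le\Bigl(8+\frac\kappa2\Bigr)K+\frac\kappa2\,\delta_0^\gamma.
\]
For $\delta\le\delta_0$ we have $\delta^\gamma(V(\delta)-V_0)\le d\delta_0^\gamma$. If $K>d\delta_0^\gamma$, these two bounds would keep the supremum strictly below $K$. So $K\le d\delta_0^\gamma$.

Finally, $\min\{\pi,1-\pi\}\le(1-\pi)\min\{1,2\pi\}$ for $\pi\in[0,1]$. Thus
\[
w\le W(\tfrac12)\le V_0+d\,\xi^\gamma\Bigl(\frac{16}\kappa\Bigr)^{\gamma}\frac{g^{-\gamma}}{1-\gamma}\le V_0+2d\,\xi^\gamma,
\]
where the last step uses \eqref{eq:gamma} and $(16/\kappa)^{\kappa/34}\le16^{1/34}$.
\end{proof}

\subsubsection*{Comparison with DA}
For a vector $x=(x_c)_{c\in C}$, let $F_i(x)$ be the favorite option of $i$ among $\emptyset$ and the schools $c\in C_i$ with $s_{ic}\ge x_c$. Call these options \emph{affordable} at $x$. Let $\bar p_c$ be the smallest integer with $\Prob(p_{c1}\le\bar p_c)\ge\frac12$. Then $s_{ic}\ge\bar p_c$ if and only if $\pi_{ic}\ge\frac12$. Define
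\[
\alpha=\frac1n\sum_i\Prob\bigl(\mu(i)\ne F_i(\bar p)\bigr).
\]

\begin{lemma}\label{lem:alpha}
$\alpha\le\beta+\tau+(\xi+2w)/g$.
\end{lemma}
\begin{proof}
Let each regular type list only $F_i(\bar p)$, or submit the empty list if $F_i(\bar p)=\emptyset$. With probability at least $1-w_i$, the options open to $i$ are exactly those affordable at $\bar p$. In that event the new list obtains $F_i(\bar p)$, and the gain is at least $g\one\{a_i\ne F_i(\bar p)\}$. Otherwise the gain is at least $-1$. By Lemma~\ref{lem:taking}(a),
\[
\tP\bigl(i\text{ regular},\ a_i\ne F_i(\bar p)\bigr)\le(\xi_i+2w_i)/g.
\]
Add the exceptional types, pass from $\tP$ to $\Prob$ at a cost of $\tau_i$, and average over $i$.
\end{proof}

The last step is a quantitative form of the counting argument behind the rural hospital theorem \citep{roth1986}.

\begin{lemma}\label{lem:da}
$\Delta\le(4\alpha+3\sigma+7\tau)/\kappa$.
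\end{lemma}
\begin{proof}
Let $x_c$ be the lowest score admitted to $c$ under $DA(u)$ if $c$ is full in that matching, and let $x_c=0$ otherwise. Stability gives $DA_i(u)=F_i(x)$. Call $c$ \emph{disputed} for $i$ if it is affordable at exactly one of $x$ and $\bar p$. A student with no disputed school has $DA_i(u)=F_i(\bar p)$.

Let $H=\{c:x_c>\bar p_c\}$ and $J=\{c:x_c<\bar p_c\}$. Let $S_H$ be the number of students whose only acceptable school is disputed for them and lies in $H$. Define $S_J$ likewise, and let $N_c=|\{i:F_i(\bar p)=c\}|$.

If $F_i(x)\in H$, then $F_i(\bar p)\in H$. Indeed, $F_i(x)$ is still affordable at $\bar p$, and any newly affordable school is in $H$. The students counted by $S_H$ have $F_i(\bar p)\in H$ and $F_i(x)=\emptyset$. Every school in $H$ is full under DA. Hence $S_H\le\sum_{c\in H}(N_c-q_c)$. Since $\mu$ is feasible, this is at most the number of students with $\mu(i)\ne F_i(\bar p)$, so $\E S_H\le\alpha n$.

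Exchanging the roles of $x$ and $\bar p$, and using the feasibility of DA, gives
\[
S_J\le\sum_{c\in J}(q_c-N_c)\le\sum_{c:\,\bar p_c>0}(q_c-N_c)_+.
\]
Given $\omega$, the variable $N_c$ is a sum of independent indicators. By (A1),
\[
v_c:=\E|N_c-\E N_c|\le\sigma\E N_c+\sqrt{\E N_c}.
\]
Thus $\sum_cv_c\le\sigma n+\sqrt{mn}\le(\sigma+2\tau)n$. Let $N_c'$ be the number of students with $\mu(i)=c\ne F_i(\bar p)$. If $\bar p_c>0$, then $c$ is full under $\mu$ with probability more than $\frac12$, and in that event $(q_c-N_c)_+\le N_c'$. It follows that $\frac12(q_c-\E N_c)_+\le\E N_c'+v_c$, and so $\E(q_c-N_c)_+\le2\E N_c'+3v_c$. Summing over $c$ and adding the bound on $S_H$,
\[
\frac1n\E(S_H+S_J)\le3\alpha+3\sigma+6\tau.
\]
On the other hand, Lemma~\ref{lem:information} with $Y=x$, together with (A2), gives
\[
\frac1n\E(S_H+S_J)\ge\frac\kappa n\sum_i\Prob(i\text{ has a disputed school})-\tau.
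\]
Therefore $\Delta\le\alpha+(3\alpha+3\sigma+7\tau)/\kappa$, which implies the lemma.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. The bound is trivial if $\xi>1$. Otherwise $3\tau\le\xi\le\xi^\gamma$, and Lemmas~\ref{lem:w} and~\ref{lem:alpha} give
\[
\alpha\le\frac{5(\beta+\sigma)}{\kappa g}+\frac{6d\,\xi^\gamma}g.
\]
Substituting in Lemma~\ref{lem:da},
\[
\Delta\le\frac{23(\beta+\sigma)}{\kappa^2g}+\frac{27d\,\xi^\gamma}{\kappa g}\le\frac{27}{\kappa^2g}\bigl(\beta+\sigma+d\,\xi^\gamma\bigr).
\]
This completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cor:limit} and~\ref{cor:ordinal}}\label{proof:corollaries}
For Corollary~\ref{cor:limit}, fix $g\in(0,\frac12]$ and designate as exceptional, in addition, every type with two utilities less than $g$ apart. This does not increase any $\varepsilon_i$. We obtain an $(\varepsilon,\beta+\Gamma(g))$-equilibrium satisfying (A4). The quantities $w$ and $\alpha$ do not depend on the designation. Lemma~\ref{lem:w} gives $\limsup w\le2\Gamma(g)/\kappa$ for every $g$, so $w\to0$. Lemma~\ref{lem:alpha} then gives $\limsup\alpha\le\Gamma(g)$ for every $g$, so $\alpha\to0$. Lemma~\ref{lem:da} gives $\Delta\to0$.

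For Corollary~\ref{cor:ordinal}, represent each ranking by the utilities $0,g,2g,\dots$ with $g=1/(d+1)$. Expected utility is $g$ times a sum of at most $d$ probabilities of upper contour sets, so no misreport gains more than $\varepsilon$. Truthful reporting is thus an $(\varepsilon,0)$-equilibrium, and (A1)--(A4) hold with $\sigma=0$ and $\eta=\kappa$. Apply Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}\label{proof:tight}
Label the schools $1$ and $2$. Call a student whose true list is (away, home) a \emph{mover}. Put $\psi=1+\kappa/G$ and $e=\kappa\sigma(1-\omega)\in[0,\kappa/2]$.

Fix $\omega$. By Hoeffding's inequality and a union bound, the following holds with probability tending to one: for each group, list and interval of positions, the number of students is within $N^{2/3}$ of its conditional mean. We work on this event. A unilateral deviation changes each count by at most one, so the estimates below hold uniformly over such deviations.

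\medskip\noindent\emph{The outcome of the mechanism.}
Fix $z\in(0,1]$ and let $N$ be large. At each school, the number of home applicants who are not demoted is $(2\kappa+\kappa\sigma\omega+G(1-z))N+o(N)$. This is below capacity, so none of them is rejected. The number of students listing the school first is $(G+3\kappa+\kappa\sigma\omega)N+o(N)$. This is above capacity, so the school is full and admits no demoted applicant.

School $c$ therefore admits exactly those students of the other group who list it first and have positions up to some $y_c$. Counting the seats of school $1$,
\[
2\kappa+\kappa\sigma\omega+G\bigl(1-\max\{z,y_2\}\bigr)+(G+\kappa)y_1=G+2\kappa+\kappa\sigma+o(1).
\]
That is, $(G+\kappa)y_1=G\max\{z,y_2\}+e+o(1)$. The symmetric equation holds for school $2$. Without the error terms these equations define a contraction, so $y_1$ and $y_2$ both converge to
\[
y=\max\Bigl\{\frac{Gz+e}{G+\kappa},\ \frac e\kappa\Bigr\}<1.
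\]
If $e=0$, then $y=z/\psi$, and a share $(G+\kappa)y+o(1)=Gz+o(1)$ of all students obtain their away school as their first choice.

\medskip\noindent\emph{The outcome of DA.}
Suppose $e=0$. Let $y_c'$ be the largest position of a student of the other group admitted to $c$ under DA, or zero if there is none. If $y_1'>0$, school $1$ rejects no home applicant, and it admits all students of the other group with $t\le y_1'$ who list it first. Its capacity constraint gives $(G+\kappa)y_1'\le Gy_2'+o(1)$. This also holds if $y_1'=0$, and it holds with the schools exchanged. Hence $y_1',y_2'\to0$.

Counting only students who obtain their first choice under the mechanism and not under DA, we conclude that
\begin{equation}\label{eq:effect}
\liminf\Delta\ge G\,\E\bigl[z\one\{e=0\}\bigr].
\end{equation}

\noindent\emph{Incentives.}
For fixed $(z,\omega)$, all but $o(N)$ students face the following rule, whichever list they submit. A student obtains her away school if she lists it first and $t\le y$. Failing that, she obtains her home school if she lists it first, or if she lists it second and $t>z$. Otherwise she is unassigned. By dominated convergence, the average gain from deviating differs by $o(1)$ from the average gain under this rule.

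Under the rule, truthful reporting is optimal at every $(z,\omega)$ for every student who is not a mover. Being a mover is independent of $\omega$. For a mover, the truthful list is at least as good as (away) and as the empty list, and any list beginning with the home school gives $g$. Her gain from deviating is therefore $(g-U(t))_+$, where
\[
U(t)=\Prob(y\ge t)+g\,\Prob\bigl(\max\{z,y\}<t\bigr).
\]

\noindent\emph{Part (i).}
Let $k=\log(1/g)/\log\psi$, so that $\psi^{-k}=g$. Draw $z\in(0,1]$ with $\Prob(z\ge x)=\min\{1,\varepsilon x^{-k}\}$ for $x\in(0,1]$. Since $\sigma=0$, we have $e=0$ and
\[
U(t)-g=\Prob(z\ge\psi t)-g\,\Prob(z\ge t).
\]
For $t\le1/\psi$ this equals $\min\{1,g\varepsilon t^{-k}\}-g\min\{1,\varepsilon t^{-k}\}\ge0$. For $t>1/\psi$ it is at least $-g\varepsilon\psi^k=-\varepsilon$. The average gain from deviating is at most $G\varepsilon+o(1)$, which is below $\varepsilon$ for large $N$. Moreover, $z\ge\varepsilon^{1/k}$ almost surely and
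\[
\frac1k\le\frac{\kappa}{G\log(1/g)}\le100\gamma.
\]
By \eqref{eq:effect}, $\liminf\Delta\ge G\varepsilon^{1/k}\ge\frac12\varepsilon^{100\gamma}$. For $\kappa=0.02$, $g=\frac12$ and $\varepsilon=10^{-6}$, we have $k>32$ and $G\varepsilon^{1/k}>0.59$, as claimed in Section~\ref{sec:tight}.

\medskip\noindent\emph{Part (ii).}
Let $z=\beta/\kappa$, and designate as exceptional the movers with $z/\psi<t\le z$. Their expected share tends to $Gz(1-1/\psi)=\beta/\psi<\beta$. Every other mover has $U(t)\ge g$. By \eqref{eq:effect}, $\liminf\Delta\ge G\beta/\kappa\ge\beta/(2\kappa)$.

\medskip\noindent\emph{Part (iii).}
Let $z=2\sigma$. If $\omega=-1$, then $e=2\kappa\sigma$ and $y=z$. If $\omega=1$, then $e=0$ and $y=z/\psi$. A mover with $t\le z$ has $U(t)\ge\frac12\ge g$, and a mover with $t>z$ has $U(t)=g$. The average gain from deviating thus tends to zero. By \eqref{eq:effect}, $\liminf\Delta\ge G\sigma\ge\sigma/2$. \qed

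\end{document}
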